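\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathsf A}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\R}{{\mathsf R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Pol}{{\mathcal P}}

\begin{document}

\title[Helson-Szeg\"o theorems for subdiagonal algebras]
{Helson-Szeg\"o theorems for arbitrary states and exponents on subdiagonal
algebras, with applications to Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the angle between past and future for every state when the
subdiagonal algebra is finite, and for every normal state when it is maximal
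subdiagonal in a $\sigma$-finite von Neumann algebra. This removes the
restrictions in the noncommutative Helson-Szeg\"o theorem of Labuschagne and
Xu. For finite subdiagonal algebras and all $1<p<\infty$, we then characterise
the weights for which the Riesz projection is $L^p$-bounded, and the symbols of
invertible Toeplitz operators on $H^p$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nonzero finite positive measure $\mu$ on the unit circle $\T$, and
the Riesz projection $P_+$, which deletes the negative frequencies of a
trigonometric polynomial. Helson and Szeg\"o \cite{HS} showed that $P_+$ is
bounded in $L^2(\mu)$ exactly when $\mu$ has a density of the form
\begin{equation}\label{classical}
 w=e^{u+\widetilde v},\qquad u,v\in L^\infty(\T)\ \text{real},\quad
 \|v\|_\infty<\pi/2,
\end{equation}
with $\widetilde v$ the conjugate function of $v$. Equivalently, $w$ is
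comparable to the real part of an $H^1$ function with values in a sector
$|\arg z|\le\theta<\pi/2$.

In the language of prediction theory, the norm of $P_+$ is
$(1-\rho^2)^{-1/2}$, where $\rho$ is the cosine of the angle between past and
future. For $r<1$ one has $\rho\le r$ if and only if $|w-F|\le rw$ for some
$F\in H^1(\T)$; see \cite[Proposition 2.2]{KL}. Statements of this type are
instances of the lifting theorem of Cotlar and Sadosky \cite{CS1}, which Nakazi
and Yamamoto \cite{NY} carried over to uniform algebras. For matrix and
operator weights on the circle we refer to \cite{Pou, BD, BU}.

Arveson's subdiagonal algebras \cite{Ar} provide a common framework for such
questions. The result closest to ours is that of Labuschagne and Xu \cite{LX},
who treat a finite subdiagonal algebra $\A$ of a tracial von Neumann algebra
$(\M,\tau)$. By means of a factorisation $g=f_Ruf_L$, they characterise the
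normal states $\tau(g\,\cdot)$ for which both $\rho<1$ and a certain
determinant $\Delta_\Phi(g)$ is nonzero. They also show that $\rho<1$ forces
normality and $\Delta_\Phi(g)>0$ if the diagonal $\D=\A\cap\A^*$ is finite
dimensional. If $\D$ is infinite dimensional, neither property is forced.

Our first aim is to characterise the condition $\rho<1$ on its own. With $\A_0$
the analogue of the functions vanishing at the origin, we prove in
Theorem~\ref{main} that a state $\omega$ has $\rho\le r$ if and only if some
functional $\varphi$ annihilating $\A_0$ satisfies
\[
 |(\omega-\varphi)(y^*x)|\le r\,\omega(x^*x)^{1/2}\omega(y^*y)^{1/2},
 \qquad x,y\in\M .
\]
For finite $\A$ nothing is assumed about $\omega$ or $\D$. For normal $\omega$
the result holds for every maximal subdiagonal algebra of a $\sigma$-finite von
Neumann algebra, type III included. In the finite case we deduce the
factorisation of \cite{LX} without the determinant hypothesis. That
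factorisation fails in general for algebras which are not finite, so a
different formulation is needed there. In the finite case we also recover the
necessity of \eqref{classical} literally: an injective density $g$ with
$\rho<1$ satisfies
\[
 \log g=\log\Phi(g)+u+\widetilde v,\qquad
 \|u\|_\infty\le\frac{2\rho}{1-\rho},\quad \|v\|_\infty\le\arcsin\rho,
\]
where $\Phi$ is the expectation onto $\D$.

Our second aim is to pass from $L^2$ to $L^p$. The introduction of \cite{LX}
raises the problem of describing, for subdiagonal algebras, the weights for
which $P_+$ is $L^p$-bounded. Theorem~\ref{Lp} gives a description for every
finite subdiagonal algebra and every $1<p<\infty$, and determines the norm to
within a factor $2$. Its scalar models are due to Cotlar and Sadosky \cite{CS2}
and Rubio de Francia \cite{RdF}. The scalar method needs an $\ell^2$-valued
estimate, which a bounded operator on a noncommutative $L^p$-space need not
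satisfy. We show that the weighted Riesz projection always does. As an
application we characterise the invertible Toeplitz operators on $H^p$; the
case $p=2$ was studied in \cite{LX}.

We close with a comparison with Muckenhoupt's conditions. On the circle, the
weights for which $P_+$ is $L^p$-bounded are the $A_p$ weights \cite{HMW}. A
direct passage from $A_2$ to \eqref{classical} was found recently \cite{GPP}.
For matrices of a fixed size the $A_p$ theory was developed in
\cite{TV, NT, Vo}, but in infinite dimensions the operator $A_2$ condition is
no longer sufficient \cite{GPTV}. Our criteria are of Helson-Szeg\"o type, with
constants independent of the algebra. We do not obtain a criterion in terms of
averages, and for algebras which are not finite we treat only normal
functionals and $p=2$.

\section{Preliminaries}

Let $\M$ be a $\sigma$-finite von Neumann algebra, with Banach dual
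$\M^\star$, and let $\Phi$ be a faithful normal conditional expectation of $\M$
onto a von Neumann subalgebra $\D$. For a set $S$ of operators, $S^*$ is the
set of their adjoints. A weak* closed unital subalgebra $\A$ is
\emph{subdiagonal} if $\A\cap\A^*=\D$, the map $\Phi$ is multiplicative on
$\A$, and $\A+\A^*$ is weak* dense in $\M$. We always assume that $\A$ is
maximal among the subdiagonal algebras for $\Phi$. We call $\A$ \emph{finite}
if $\M$ has a faithful normal tracial state $\tau$ with $\tau\circ\Phi=\tau$.
Maximality is then automatic \cite{Ex}.

Put $\A_0=\A\cap\ker\Phi$ and $\Pol=\A+\A_0^*$. This sum is direct, and $P_+$
is the projection of $\Pol$ onto $\A$ along $\A_0^*$. For a positive functional
$\omega$ write $\|x\|_\omega=\omega(x^*x)^{1/2}$. The cosine $\rho(\omega)$ of
the angle between $\A^*$ and $\A_0$ is the least $r\ge0$ such that
\begin{equation}\label{angle}
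 |\omega(ba)|\le r\,\|b^*\|_\omega\|a\|_\omega
\end{equation}
for all $(b,a)\in\A\times\A_0$. If $\omega=\tau(g\,\cdot)$ we write $\rho(g)$.
For subspaces $V,W$ of a semi-inner product space and $0\le r<1$, a
discriminant computation gives
\begin{equation}\label{elem}
 |\langle x,y\rangle|\le r\|x\|\|y\|\ \text{ on }V\times W
 \iff (1-r^2)\|x\|^2\le\|x+y\|^2\ \text{ on }V\times W.
\end{equation}

Suppose now that $\A$ is finite. Products and inverses of unbounded operators
are taken in the $*$-algebra of closed densely defined operators affiliated
with $\M$, and $s(g)$ is the support of $g\ge0$. We write $L^p=L^p(\M,\tau)$,
$[S]_p$ for the closure of $S$ in $L^p$, $H^p=[\A]_p$ and $H^p_0=[\A_0]_p$. The
Fuglede-Kadison determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on
$\bigcup_{p>0}L^p$, and $\Delta(x^*)=\Delta(x)\le\|x\|_p$. We use the following
known results.

\begin{enumerate}[(F1)]
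\item A positive invertible element of $\M$ can be written both as $a^*a$ and
as $bb^*$ with $a^{\pm1},b^{\pm1}\in\A$ \cite{Ar}.

\item For $1\le p\le\infty$, $H^p=\{x\in L^p:\tau(x\A_0)=0\}$ \cite{Sa}. For
$1<p<\infty$, $P_+$ extends to a bounded projection of $L^p$ onto $H^p$ with
kernel $(H^p_0)^*$ \cite{MW, Ra}. We denote its norm by $c_p$; thus $c_2=1$.

\item For $h\in H^1$ Jensen's inequality $\Delta(\Phi(h))\le\Delta(h)$ holds,
and for $g\in L^1_+$ we have Szeg\"o's formula \cite{La, BL}
\[
 \Delta(g)=\inf\{\tau(g|a+c|^2):a\in\A_0,\ c\in\D,\ \Delta(c)\ge1\}.
\]

\item Let $1\le p<\infty$. For $h\in H^p$ with $\Delta(h)>0$, the conditions
$[h\A]_p=H^p$, $[\A h]_p=H^p$ and $\Delta(h)=\Delta(\Phi(h))$ are equivalent.
Such an $h$ is \emph{strongly outer}. Every $f\in L^p$ with $\Delta(f)>0$ can
be written as $uh$ and as $h'u'$, with $u,u'$ unitary and $h,h'$ strongly outer
\cite{BL, BX}.

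\item If $\varphi\in\M^\star$ annihilates $\A$, so do its normal and singular
parts \cite{Ue}.
\end{enumerate}

By continuity, $H^pH^{p'}\subset H^1$ for conjugate exponents, and $\Phi$ is
multiplicative on these products. By (F2), $H^1\cap(H^1)^*=L^1(\D)$. The
conjugate of a selfadjoint $v\in L^2$ is the selfadjoint $\widetilde v$ with
$v+i\widetilde v\in H^2$ and $\Phi(\widetilde v)=0$. It satisfies
$\|\widetilde v\|_2\le\|v\|_2$. If $0\ne g\in L^1_+$ and $s=s(\Phi(g))$, then
$g=sgs$ and $s\A s$ is a finite subdiagonal algebra of $s\M s$
\cite[\S3]{LX}. Following \cite{LX}, $\Delta_\Phi(g)$ is the determinant of $g$
in $s\M s$ with its normalised trace.

For general $\A$ we use Haagerup's reduction theorem \cite{HJX}, as adapted to
subdiagonal algebras by Xu \cite{Xu}. The modular group of a $\Phi$-invariant
faithful normal state leaves $\A$ invariant \cite{JOS}. Let $\R\supset\M$ be
the crossed product by its restriction to the discrete group $G$ of dyadic
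rationals, with implementing unitaries $\lambda(t)$ and canonical normal
expectation $E:\R\to\M$. Matrix multiplication in the regular representation
gives the weak* convergent expansion
\begin{equation}\label{parseval}
 E(yx)=\sum_{t\in G}E(y\lambda(t))\,E(\lambda(t)^*x),\qquad x,y\in\R.
\end{equation}
The weak* closed span $\widehat\A$ of the spaces $\lambda(t)\A$ is subdiagonal
for the expectation $\widehat\Phi(\lambda(t)x)=\lambda(t)\Phi(x)$. Its diagonal
contains every $\lambda(t)$, and $E$ maps $\widehat\A$ into $\A$ and
$\widehat\A_0$ into $\A_0$. By \cite{Xu} there are von Neumann subalgebras
$\R_n\subset\R$ and normal expectations $E_n:\R\to\R_n$ such that
\begin{itemize}
\item $E_n(x)\to x$ weak* for every $x\in\R$;
\item $E_n$ commutes with $\widehat\Phi$, and
$E_n(\widehat\A)\subset\widehat\A$;
\item $\widehat\A\cap\R_n$ is a finite subdiagonal algebra of $\R_n$ for
$\widehat\Phi|_{\R_n}$.
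\end{itemize}

\section{A Helson-Szeg\"o theorem for arbitrary states}

Call a positive functional $\omega$ on $\M$ \emph{admissible} if $\A$ is finite
or $\omega$ is normal. The proof in \cite{LX} starts by factorising the density
of $\omega$, which is why it needs a determinant. We start by factorising
bounded invertible operators only. The first two results form a subdiagonal
version of the lifting theorems of \cite{CS1, NY}. They may also be compared
with the unweighted Nehari theorem of \cite{Pr}.

\begin{lemma}\label{block}
Let $\omega$ be admissible, and suppose that \eqref{angle} holds for all
$(b,a)\in\A\times\A_0$, or for all $(b,a)\in\A_0\times\A$. If $z\in\A_0$ and
$X,Y\in\M$, then
\begin{equation}\label{pos}
 \begin{pmatrix}Y&z\\ z^*&X\end{pmatrix}\ge0
\end{equation}
implies $|\omega(z)|\le\frac r2\,\omega(X+Y)$.
\end{lemma}

\begin{proof}
Let $\A$ be finite and $\epsilon>0$. Under the first hypothesis, write
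$Y+\epsilon=bb^*$ by (F1) and put $a=b^{-1}z\in\A_0$. By \eqref{pos},
$a^*a=z^*(Y+\epsilon)^{-1}z\le X$. Under the second, write $X+\epsilon=a^*a$
and put $b=za^{-1}\in\A_0$, so that $bb^*\le Y$. In both cases
\[
 |\omega(z)|=|\omega(ba)|\le\tfrac r2\,\omega(bb^*+a^*a)
 \le\tfrac r2\,\omega(X+Y+\epsilon),
\]
and we let $\epsilon\to0$.

Now let $\A$ be arbitrary and $\omega$ normal, and put
$\widehat\omega=\omega\circ E$. Take $(b,a)$ in $\widehat\A\times\widehat\A_0$
or in $\widehat\A_0\times\widehat\A$, according to the hypothesis. Then
\eqref{angle} applies to $b_t=E(b\lambda(t))$ and $a_t=E(\lambda(t)^*a)$. Three
uses of \eqref{parseval} give
\[
 |\widehat\omega(ba)|\le\sum_t|\omega(b_ta_t)|
 \le r\Big(\sum_t\omega(b_tb_t^*)\Big)^{1/2}
      \Big(\sum_t\omega(a_t^*a_t)\Big)^{1/2}
 =r\|b^*\|_{\widehat\omega}\|a\|_{\widehat\omega}.
\]
So the finite case applies to $\widehat\omega|_{\R_n}$. The map $E_n$ is
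completely positive and $E_n(z)\in\widehat\A_0\cap\R_n$. Hence
$|\widehat\omega(E_n(z))|\le\frac r2\,\widehat\omega(E_n(X+Y))$, and we let
$n\to\infty$.
\end{proof}

\begin{proposition}\label{lift}
Under the hypotheses of Lemma~\ref{block} there is $\varphi\in\M^\star$ with
$\varphi(\A_0)=0$ and
\begin{equation}\label{close}
 |(\omega-\varphi)(y^*x)|\le r\|x\|_\omega\|y\|_\omega,\qquad x,y\in\M.
\end{equation}
If $\omega$ is normal, every $\varphi$ satisfying \eqref{close} is normal. If
$\A$ is finite and $\omega=\tau(g\,\cdot)$, the density of every such $\varphi$
is $g^{1/2}(1-k)g^{1/2}$ for some $k\in\M$ with $\|k\|_\infty\le r$.
\end{proposition}

\begin{proof}
For $z\in\M$ let $\nu(z)$ be the infimum of $\frac12\omega(X+Y)$ over all $X,Y$
satisfying \eqref{pos}. This is a seminorm, and
$\nu(z)\le\omega(1)\|z\|_\infty$. Taking $Y=ty^*y$, $X=t^{-1}x^*x$ and
minimising over $t>0$ gives $\nu(y^*x)\le\|x\|_\omega\|y\|_\omega$. By the
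lemma and the Hahn-Banach theorem, $\omega|_{\A_0}$ extends to a functional
$\psi$ on $\M$ with $|\psi|\le r\nu$. Put $\varphi=\omega-\psi$.

If $\omega$ is normal, \eqref{close} with $y=1$ shows that $\omega-\varphi$ is
$\sigma$-strongly continuous, hence normal. Finally let
$\omega=\tau(g\,\cdot)$. By \eqref{close} there is an operator $K$ on
$[\M g^{1/2}]_2=L^2s(g)$, of norm at most $r$, such that
$(\omega-\varphi)(y^*x)=\langle K(xg^{1/2}),yg^{1/2}\rangle$. Extended by zero
to $L^2$, it commutes with the left action of $\M$. It is therefore right
multiplication by some $k\in\M$ with $\|k\|_\infty\le r$, and
$\omega-\varphi$ has density $g^{1/2}kg^{1/2}$.
\end{proof}

The next two results show that, when $\rho<1$, normality and the determinant
condition can fail only on account of the diagonal. As in \cite{LX}, normality
comes from Ueda's work.

\begin{proposition}\label{normal}
Let $\A$ be finite and $\rho(\omega)<1$. If $\omega|_\D$ is normal, then
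$\omega$ is normal.
\end{proposition}

\begin{proof}
Take $\varphi$ from Proposition~\ref{lift} with $r=\rho(\omega)$. For $c\in\D$
we have $|\varphi(c)|\le2\omega(1)^{1/2}\|c\|_\omega$, so $\varphi\circ\Phi$ is
normal. Thus $\varphi-\varphi\circ\Phi$ has the same singular part $\varphi_s$
as $\varphi$. It annihilates $\A$, so $\varphi_s(1)=0$ by (F5). By
\eqref{close}, the hermitian part $\Re\varphi$ dominates $(1-r)\omega$. Taking
singular parts gives $(1-r)\omega_s(1)\le\Re\varphi_s(1)=0$.
\end{proof}

\begin{lemma}\label{normalise}
Let $\A$ be finite, and let $g\in L^1_+$ satisfy $s(\Phi(g))=1$ and
$\rho(g)\le r<1$. Put $d=\Phi(g)^{1/2}$ and $g_0=d^{-1}gd^{-1}$. Then
\[
 g_0\in L^1_+,\qquad \Phi(g_0)=1,\qquad \rho(g_0)\le r,\qquad
 1-r^2\le\Delta(g_0)\le1.
\]
\end{lemma}

\begin{proof}
Let $e_n$ be the spectral projection of $d$ for $[1/n,\infty)$, and put
$d_n=e_nd^{-1}\in\D$. Then $e_n\uparrow1$, and $g_n=e_ng_0e_n=d_ngd_n$
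satisfies $\Phi(g_n)=e_n$. Hence
$\tau(g_0^{1/2}e_ng_0^{1/2})=\tau(g_n)\le1$, and $g_0\in L^1$ by Fatou's lemma.
It follows that $g_n\to g_0$ in $L^1$ and $\Phi(g_0)=1$. In particular
$\Delta(g_0)\le\tau(g_0)=1$.

Inequality \eqref{angle} for $g$ and the pair $(d_nb,ad_n)$ is the same as
\eqref{angle} for $g_n$ and $(b,a)$. In the limit we get $\rho(g_0)\le r$. So
for $a\in\A_0$ and $c\in\D$, \eqref{elem} yields
\[
 \tau(g_0|a+c|^2)\ge(1-r^2)\tau(g_0|c|^2)=(1-r^2)\tau(|c|^2)
 \ge(1-r^2)\Delta(c)^2.
\]
Szeg\"o's formula now gives $\Delta(g_0)\ge1-r^2$.
\end{proof}

These preparations lead to the main theorem.

\begin{theorem}\label{main}
Let $\A$ be a maximal subdiagonal algebra of a $\sigma$-finite von Neumann
algebra $\M$. Let $\omega$ be a positive functional on $\M$, assumed normal if
$\A$ is not finite. For $0\le r<1$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\rho(\omega)\le r$;
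\item $\|P_+x\|_\omega\le(1-r^2)^{-1/2}\|x\|_\omega$ for all $x\in\Pol$;
\item some $\varphi\in\M^\star$ annihilating $\A_0$ satisfies \eqref{close}.
\end{enumerate}
Suppose that $\A$ is finite. Under these conditions $\omega$ is normal if and
only if $\omega|_\D$ is. If $\omega=\tau(g\,\cdot)$ with $g\in L^1_+$, and
$s=s(\Phi(g))$, the conditions are also equivalent to each of the following:
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{3}
\item $g^{1/2}(1-k)g^{1/2}\in H^1$ for some $k\in\M$ with
$\|k\|_\infty\le r$;
\item $g=f_Ruf_L$, where $u$ is a unitary of $s\M s$ with
$\|u-c\|_\infty\le r$ for some $c\in s\A s$, and $f_L,f_R\in H^2$ commute with
$s$ and satisfy
\[
 |f_L|^2=|f_R^*|^2=g+(1-s),\qquad [f_L\A]_2=[\A f_R]_2=H^2.
\]
\end{enumerate}
If they hold and $g\ne0$, then $s(g)=s$ and
\begin{equation}\label{det}
 (1-r^2)\,\Delta_\Phi(\Phi(g))\le\Delta_\Phi(g)\le\Delta_\Phi(\Phi(g)).
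\end{equation}
\end{theorem}

\begin{proof}
Condition (a) is \eqref{angle} on $\A\times\A_0$. By \eqref{elem}, condition
(b) is \eqref{angle} on $\A_0\times\A$. Each implies (c) by
Proposition~\ref{lift}. Conversely (c) implies both, since $\varphi(ba)=0$ for
either kind of pair. The assertion on normality is Proposition~\ref{normal}.

Let $\A$ be finite and $\omega=\tau(g\,\cdot)$. Proposition~\ref{lift} and (F2)
give (c)$\Rightarrow$(d). Given (d), the functional with density
$g^{1/2}(1-k)g^{1/2}$ satisfies (c) by the Cauchy-Schwarz inequality. Given
(e), let $\varphi$ have density $f_Rcf_L\in H^1$. Then (c) holds, because
\[
 |(\omega-\varphi)(y^*x)|=|\tau(xf_R(u-c)f_Ly^*)|
 \le r\|xf_Rs\|_2\|sf_Ly^*\|_2=r\|x\|_\omega\|y\|_\omega.
\]

It remains to deduce (e) and the last assertion from (a), and we may assume
$g\neq0$. Suppose first that $s=1$, and use the notation of
Lemma~\ref{normalise} and its proof. Since $g=dg_0d$, that lemma shows that $g$
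is injective and gives \eqref{det}. By (F4),
\[
 g_0^{1/2}=v_Lh_L=h_Rv_R
\]
with $v_L,v_R$ unitary and $h_L,h_R\in H^2$ strongly outer. As
$\rho(g_0)\le r$, condition (d) holds for $g_0$, say with the element $k$. Put
$u=v_Rv_L$ and $c=v_R(1-k)v_L$. Then $\|u-c\|_\infty\le r$ and
$h_Rch_L\in H^1$. Choose $a_n,b_n\in\A$ with $a_nh_R\to1$ and $h_Lb_n\to1$ in
$L^2$. For $a\in\A_0$,
\[
 \tau(ca)=\lim_n\tau(c\,h_Lb_n\,a\,a_nh_R)=\lim_n\tau(h_Rch_L\,b_naa_n)=0,
\]
so $c\in\A$ by (F2).

Set $f_L=h_Ld$ and $f_R=dh_R$. Then $g=f_Ruf_L=|f_L|^2=|f_R^*|^2$, and
$f_L,f_R\in H^1\cap L^2=H^2$. Since $f_Ld_n=h_Le_n\to h_L$ in $L^2$, we have
$[f_L\A]_2=H^2$. In the same way $[\A f_R]_2=H^2$.

For general $s$, condition (a) passes to $s\A s$. Apply the above in $s\M s$,
and add $1-s$ to $f_L$ and to $f_R$. The spaces $[f_L\A]_2$ and $[\A f_R]_2$
then contain $s$ and $1-s$, so they equal $H^2$.
\end{proof}

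The sectorial form of the classical theorem now follows. Call
$\varphi\in\M^\star$ \emph{sectorial} if
$-C\,\Re\varphi\le\Im\varphi\le C\,\Re\varphi$ for some $C>0$.

\begin{corollary}\label{sector}
An admissible $\omega$ has $\rho(\omega)<1$ if and only if
$\alpha\,\omega\le\Re\varphi\le\beta\,\omega$ for some $\alpha,\beta>0$ and
some sectorial $\varphi$ annihilating $\A_0$.
\end{corollary}

\begin{proof}
From \eqref{close} we get $(1-r)\omega\le\Re\varphi\le(1+r)\omega$ and
$\pm\Im\varphi\le r\omega$. Conversely, $\omega'=\Re\varphi$ is admissible. On
its GNS space the form $\varphi(y^*x)$ is represented by $1+iS$, with $S$
selfadjoint and $\|S\|\le C$. Since
\[
 \|1-(1+C^2)^{-1}(1+iS)\|\le C(1+C^2)^{-1/2}<1,
\]
condition (c) holds for $\omega'$. So $P_+$ is bounded for
$\|\cdot\|_{\omega'}$, hence for $\|\cdot\|_\omega$, and $\rho(\omega)<1$.
\end{proof}

\begin{remark}
In (e), the factors $f_L,f_R$ are strongly outer exactly when
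$\Delta_\Phi(g)>0$. Also, $\|u-c\|_\infty<1$ for some $c\in s\A s$ if and only
if $\Re(u^*c')\ge\alpha s$ for some $c'\in s\A s$ and $\alpha>0$
\cite[\S3]{LX}. If $\dim\D<\infty$, then $\omega|_\D$ is normal and
$\Delta_\Phi(\Phi(g))>0$. Theorem~\ref{main} therefore contains both parts of
the Helson-Szeg\"o theorem of \cite{LX}. It covers more states whenever
$\dim\D=\infty$. Indeed $\rho(\psi\circ\Phi)=0$ for every state $\psi$ of $\D$,
and $\psi$ may then be singular, or have an injective density of determinant
zero.
\end{remark}

\begin{remark}
Condition (e) does not extend to all semifinite algebras. Let $\A$ be the
algebra of operators on $\ell^2(\mathbb Q)$ which are upper triangular for the
order of $\mathbb Q$, and let $H^2$ consist of its Hilbert-Schmidt elements.
The associated complete nest is uncountable. By Larson's theorem \cite{Lar},
some positive invertible $T$ is therefore not of the form $a^*a$ with
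$a^{\pm1}\in\A$. Take a positive injective diagonal Hilbert-Schmidt operator
$d$ and put $g=dTd$. As $g$ is comparable to $d^2$, the functional
$\mathrm{Tr}(g\,\cdot)$ has $\rho<1$. Suppose that $g=f^*f$ with
$[f\A]_2=H^2$. Then $f=ad$ with $a\in\A$ and $a^*a=T$. The space $aH^2$ is
closed and contains $f\A$, so it equals $H^2$. This forces $a^{-1}\in\A$, a
contradiction.
\end{remark}

From here on $\A$ is finite. To reach the exponential form \eqref{classical} we
need the resolvent of the element in (d).

\begin{lemma}\label{resolvent}
Let $g\in L^1_+$, $\|k\|_\infty<1$, $F=g^{1/2}(1-k)g^{1/2}$ and $t>0$. With
$B_t=g(t+g)^{-1}$ and $S_t=g^{1/2}(t+g)^{-1}$ we have
\begin{equation}\label{res}
 (t+F)^{-1}=(t+g)^{-1}+S_t\,k(1-B_tk)^{-1}S_t\in\M.
\end{equation}
If $F\in H^1$, then $(t+F)^{-1}\in\A$.
\end{lemma}

\begin{proof}
We have $t+F=\gamma m\gamma$, where $\gamma=(t+g)^{1/2}$ and
$m=1-B_t^{1/2}kB_t^{1/2}$. The Neumann series for $m^{-1}$ gives \eqref{res}.

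Let $F\in H^1$ and $V=[\gamma\A]_2$. As $\|1-m\|_\infty<1$, the compression to
$V$ of left multiplication by $m$ is invertible. So there is $y\in V$ with
$my-\gamma^{-1}\perp V$. Write $y=\lim\gamma a_n$ with $a_n\in\A$. Then
$\gamma^{-1}y\in H^2$ and $\gamma my=\lim(t+F)a_n\in H^1$. Thus $\gamma my-1$
annihilates $\A_0$ under the trace pairing. It annihilates $\A^*$ by the choice
of $y$, so it is zero. Hence $(t+F)^{-1}=\gamma^{-1}y\in H^2\cap\M=\A$.
\end{proof}

\begin{theorem}\label{log}
Let $g\in L^1_+$ be injective with $\rho=\rho(g)<1$. There are selfadjoint
$u,v\in\M$ such that
\[
 \log g=\log\Phi(g)+u+\widetilde v,\qquad
 \|u\|_\infty\le\frac{2\rho}{1-\rho},\quad\|v\|_\infty\le\arcsin\rho.
\]
\end{theorem}

\begin{proof}
Take $F=g^{1/2}(1-k)g^{1/2}\in H^1$ with $\|k\|_\infty\le\rho$. If $\rho=0$,
then $g\in L^1(\D)$ and there is nothing to prove. So let
$\theta=\arcsin\rho>0$. Define
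\[
 \ell_n(z)=\int_{1/n}^n\Big(\frac1{t+1}-\frac1{t+z}\Big)dt,\qquad
 L_n=\int_{1/n}^n\Big(\frac1{t+1}-(t+F)^{-1}\Big)dt\in\A.
\]
Since $\int_0^\infty S_t^2\,dt=1$, formula \eqref{res} and the Cauchy-Schwarz
inequality give $\|L_n-\ell_n(g)\|_\infty\le\rho/(1-\rho)$. Restricting
\eqref{close} to $\D$ and using the last part of Proposition~\ref{lift} there,
we find $\Phi(F)=\Phi(g)^{1/2}(1-k')\Phi(g)^{1/2}$ with
$\|k'\|_\infty\le\rho$. Moreover $\Phi((t+F)^{-1})=(t+\Phi(F))^{-1}$ by
multiplicativity. So we also have
$\|\Phi(L_n)-\ell_n(\Phi(g))\|_\infty\le\rho/(1-\rho)$.

Next we show that $\|\Im L_n\|_\infty\le\theta$, by a numerical range argument
of the kind used by Kato \cite{Ka}. Let $F_j=g_j^{1/2}(1-k)g_j^{1/2}$, where
$g_j=\min(g,j)$. By \eqref{res}, $\ell_n(F_j)\to L_n$ in norm as $j\to\infty$.
The numerical range of $F_j$ lies in the sector $|\arg z|\le\theta$, hence in
the half-plane $\Pi=\{\Im(e^{-i\theta}z)\le0\}$. The function $\ell_n$ is
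analytic near $\Pi\cup\{\infty\}$. Its imaginary part
$\int_{1/n}^n\Im z\,|t+z|^{-2}dt$ is at most $0$ if $\Im z\le0$, and at most
$\arg z$ if $\Im z>0$. Thus $\Im\ell_n\le\theta$ on $\Pi$. Von Neumann's
inequality for $\Pi$ gives
$\|e^{-i\sigma\ell_n(F_j)}\|_\infty\le e^{\sigma\theta}$ for $\sigma>0$.
Differentiating at $\sigma=0$ yields $\Im\ell_n(F_j)\le\theta$. The conjugate
half-plane gives $\Im\ell_n(F_j)\ge-\theta$.

Put $v_n=-\Im L_n$, so that $\widetilde v_n=\Re(L_n-\Phi(L_n))$. We have shown
that
\[
 \ell_n(g)-\ell_n(\Phi(g))=u_n+\widetilde v_n,\qquad
 \|u_n\|_\infty\le\frac{2\rho}{1-\rho},\quad\|v_n\|_\infty\le\theta,
\]
with $u_n$ selfadjoint. The left side tends to $\log g-\log\Phi(g)$ in measure.
Being bounded in $L^2$, it also converges in $L^1$. Conjugation is weakly
continuous on $L^2$, so any weak* cluster point $(u,v)$ of $(u_n,v_n)$ has the
required properties.
\end{proof}

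\begin{remark}
A representation with $u$ bounded and $\|v\|_\infty<\pi/2$ does not imply
$\rho<1$, even for $2\times2$ weights on $\T$; compare Bownik \cite{Bo}. For
$|t|<\pi$ let $U(t)$ be the rotation through $\mathrm{sgn}(t)/\log(10/|t|)$,
and put $g=U\,\mathrm{diag}(|t|^{-\alpha},1)\,U^*$ with $0<\alpha<1$. Then
$\log g+\mathrm{diag}(\alpha\log|t|,0)$ is bounded, so there is a
representation with $\|v\|_\infty=\alpha\pi/2$. The averages of $g$ and
$g^{-1}$ over $(-\delta,\delta)$ are diagonal, and their lower right entries
tend to $\infty$ and $1$ as $\delta\to0$. Hence the matrix $A_2$ condition,
which is necessary for $\rho<1$ \cite{TV}, fails.
\end{remark}

\section{A Helson-Szeg\"o theorem in $L^p$}

Let $1<p<\infty$ and $0\ne w\in L^1_+$. In this section we write $v=w^{1/p}$,
and we let $N_p(w)\in[1,\infty]$ be the best constant in
\[
 \|(P_+x)v\|_p\le N_p(w)\,\|xv\|_p,\qquad x\in\Pol.
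\]
By Theorem~\ref{main}, $N_2(w)=(1-\rho(w)^2)^{-1/2}$. For $p\ne2$ the scalar
class $A_p$ is not stable under composition with inner functions \cite{BG}, so
one should not expect a criterion as simple as \eqref{classical}. Instead we
will attach to $w$ a family of weights to which Theorem~\ref{main} applies.

For a finite sequence in $L^p$ put
$\|(y_i)\|_{p,c}=\|(\sum_iy_i^*y_i)^{1/2}\|_p$. Bounded operators on $L^p$ need
not be bounded for this column norm. The key point is that the weighted Riesz
projection is, with no loss in the constant.

\begin{lemma}\label{column}
If $N_p(w)<\infty$, then for all $x_1,\dots,x_n\in\Pol$,
\[
 \|((P_+x_i)v)\|_{p,c}\le N_p(w)\,\|(x_iv)\|_{p,c}.
\]
\end{lemma}

\begin{proof}
Adjoin the term $x_0=\epsilon1$ with $\epsilon>0$, and write $x_i=a_i+b_i^*$
with $a_i\in\A$ and $b_i\in\A_0$. By (F1), $\sum_ia_i^*a_i=a^*a$ with
$a^{\pm1}\in\A$. The elements $\theta_i=a_ia^{-1}\in\A$ satisfy
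$\sum_i\theta_i^*\theta_i=1$. Put
\[
 x=\sum_i\theta_i^*x_i=a+\Big(\sum_ib_i\theta_i\Big)^*.
\]
Then $x\in\Pol$ and $P_+x=a$. Also $x^*x\le\sum_ix_i^*x_i$, because the row
$(\theta_i^*)$ is a contraction. Therefore
\[
 \|(a_iv)\|_{p,c}=\|av\|_p\le N_p(w)\|xv\|_p\le N_p(w)\|(x_iv)\|_{p,c}.
\]
Now let $\epsilon\to0$.
\end{proof}

The following change of density is a standard argument. It combines the
separation argument behind noncommutative Maurey factorisation (see \cite{LPX})
with the iteration of Rubio de Francia \cite{RdF}. A noncommutative form of
Rubio de Francia's extrapolation theory has recently been developed by Hong and
Yin \cite{HY}.

\begin{lemma}\label{density}
Let $2<p<\infty$ and $1/q=1-2/p$. Let $S$ be a linear operator on $L^p$ with
$\|(Sy_i)\|_{p,c}\le N\|(y_i)\|_{p,c}$ for all finite sequences. For every
$\xi\in L^q_+$ there is $\eta\ge\xi$ with $\|\eta\|_q\le2\|\xi\|_q$ and
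\[
 \|(Sy)\eta^{1/2}\|_2^2\le2N^2\|y\eta^{1/2}\|_2^2,\qquad y\in L^p.
\]
\end{lemma}

\begin{proof}
We may assume $\|\xi\|_q=1$. The positive part $B$ of the unit ball of $L^q$ is
convex and weakly compact. Fix $\zeta\in B$. The functions
\[
 \zeta'\mapsto\sum_i\big(N^2\tau(\zeta'|y_i|^2)-\tau(\zeta|Sy_i|^2)\big)
\]
form a convex cone of continuous affine functions on $B$. Each has a
nonnegative maximum, by the hypothesis and the duality between $L^{p/2}$ and
$L^q$. Separating this cone from the strictly negative continuous functions, we
get a probability measure on $B$ for which each of them has a nonnegative
integral. Its barycentre $\zeta'\in B$ satisfies
$\tau(\zeta|Sy|^2)\le N^2\tau(\zeta'|y|^2)$ for all $y$. Put $\xi_0=\xi$ and
$\xi_{n+1}=\xi_n'$. Then $\eta=\sum_{n\ge0}2^{-n}\xi_n$ is as required.
\end{proof}

Call $g$ a \emph{Helson-Szeg\"o weight} if $g\in L^1_+$ and
$g^{1/2}(1-k)g^{1/2}\in H^1$ for some $k\in\M$ with $\|k\|_\infty<1$. By
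Theorem~\ref{main} this means that $\rho(g)<1$, and $\rho(g)$ is then the least
possible value of $\|k\|_\infty$.

\begin{theorem}\label{Lp}
Let $\A$ be finite, $1<p<\infty$, $p\ne2$ and $1/q=|1-2/p|$. Let
$0\ne w\in L^1_+$. For $\eta\in L^q_+$, taken injective if $p<2$, put
\[
 w_\eta=\begin{cases}w^{1/p}\,\eta\,w^{1/p},&p>2,\\
 w^{1/p}\,\eta^{-1}w^{1/p},&p<2.\end{cases}
\]
Then $N_p(w)<\infty$ if and only if every $\xi\in L^q_+$ is dominated by some
$\eta\in L^q_+$ for which $w_\eta$ is a Helson-Szeg\"o weight. Moreover, with
the infimum taken over all such $\eta$,
\begin{equation}\label{norm}
 N_p(w)\le\sup_{\xi\ge0,\ \|\xi\|_q=1}\ \inf_\eta
 \Big(\frac{\|\eta\|_q}{1-\rho(w_\eta)^2}\Big)^{1/2}\le2N_p(w).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $N=N_p(w)<\infty$, and let $\xi\ge0$ with $\|\xi\|_q=1$. Put
$e=s(w)$. The space $\Pol v$ is dense in $L^pe$, since $\Pol$ is weak* dense in
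$\M$. So there is a bounded operator $T$ on $L^p$ with $T(xv)=(P_+x)v$ for
$x\in\Pol$, and $T=0$ on $L^p(1-e)$. Right multiplication by $e$ does not
increase column norms. By Lemma~\ref{column}, $T$ is therefore bounded by $N$
on columns.

Let $p>2$, and take $\eta$ from Lemma~\ref{density} with $S=T$. Then
$w_\eta\in L^1_+$ and $\|xv\eta^{1/2}\|_2^2=\tau(w_\eta x^*x)$. So
Theorem~\ref{main} gives
\begin{equation}\label{two}
 1-\rho(w_\eta)^2\ge(2N^2)^{-1},
\end{equation}
while $\|\eta\|_q\le2$.

Let $p<2$, so that $1/q=1-2/p'$. By duality of column spaces, the adjoint $T^*$
on $L^{p'}$, for the pairing $\tau(y^*x)$, is also bounded by $N$ on columns.
Apply Lemma~\ref{density} to $T^*$ and to
$\xi+\epsilon(1+v^{2-p})\in L^q_+$. The resulting $\eta$ satisfies
$\eta^{-1}\le\epsilon^{-1}(1+v^{2-p})^{-1}$. Hence $\eta^{-1}\in\M$, and
$w_\eta\le\epsilon^{-1}w$ is integrable. For $x\in\Pol$, $z\in\M$ and
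$y=z\eta^{-1/2}$ we have
\begin{align*}
 |\tau(z^*(P_+x)v\eta^{-1/2})|&=|\tau(xv(T^*y)^*)|\\
 &\le\|xv\eta^{-1/2}\|_2\,\|(T^*y)\eta^{1/2}\|_2
 \le\sqrt2\,N\|xv\eta^{-1/2}\|_2\|z\|_2.
\end{align*}
Taking the supremum over $\|z\|_2\le1$ and using Theorem~\ref{main}, we again
obtain \eqref{two}, now with $\|\eta\|_q\le2+O(\epsilon)$. This proves
necessity and the second inequality of \eqref{norm} in both cases.

For the converse we attach to each $x\in\Pol$ a norm one element
$\xi_x\in L^q_+$ with the following property. If $\delta>0$,
$\eta\ge\delta\xi_x$ and $w_\eta$ is a Helson-Szeg\"o weight, then
\begin{equation}\label{test}
 \|(P_+x)v\|_p^2\le\frac{\|\eta\|_q}{\delta\,(1-\rho(w_\eta)^2)}\,\|xv\|_p^2.
\end{equation}
Write $y=xv$, $z=(P_+x)v$ and $C=(1-\rho(w_\eta)^2)^{-1}$. If $p>2$, choose
$\xi_x$ with $\tau(\xi_x|z|^2)=\|z\|_p^2$. Then
\[
 \delta\|z\|_p^2\le\|z\eta^{1/2}\|_2^2\le C\|y\eta^{1/2}\|_2^2
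 \le C\|\eta\|_q\|y\|_p^2.
\]
If $p<2$, let $\xi_x=(|y|/\|y\|_p)^{2-p}$, with an arbitrary choice when $y=0$.
We have $|y|=\|y\|_p^{1-p/2}|y|^{p/2}\xi_x^{1/2}$ and
$\|\xi_x^{1/2}\eta^{-1/2}\|_\infty^2\le\delta^{-1}$. Hence
$\|y\eta^{-1/2}\|_2^2\le\delta^{-1}\|y\|_p^2$, and H\"older's inequality gives
\[
 \|z\|_p^2\le\|\eta\|_q\|z\eta^{-1/2}\|_2^2
 \le C\|\eta\|_q\|y\eta^{-1/2}\|_2^2\le C\delta^{-1}\|\eta\|_q\|y\|_p^2.
\]
This proves \eqref{test}. The case $\delta=1$ gives the first inequality of
\eqref{norm}.

Finally suppose that every $\xi$ has a majorant as in the statement, but
$N_p(w)=\infty$. Choose $x_n\in\Pol$ with
$\|(P_+x_n)v\|_p^2>4^n\|x_nv\|_p^2$, and let $\eta$ be such a majorant of
$\sum_n2^{-n}\xi_{x_n}$. Then \eqref{test} with $\delta=2^{-n}$ gives a
contradiction for large $n$.
\end{proof}

There is also a sufficient condition which involves a single angle, and it
comes with a reverse H\"older inequality. The proof applies the familiar
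perturbation argument for sectorial Toeplitz symbols to
Theorem~\ref{main}(e).

\begin{proposition}\label{RH}
Let $1<p<\infty$ and $0\ne g\in L^1_+$. Suppose that $\rho=\rho(g)<1/c_p$ and
$\Phi(g)\in L^{p/2}$. Then
\[
 \|g^{1/2}\|_p\le\frac{1+\rho}{1-\rho c_p}\,\|\Phi(g)^{1/2}\|_p
 \qquad\text{and}\qquad
 N_p(g^{p/2})\le\frac{(1+\rho)c_p}{1-\rho c_p}.
\]
\end{proposition}

\begin{proof}
Use (e) with $r=\rho$, and put $f=f_Ls\in H^2$, so that $f^*f=g$. Since $f_L$
has dense range and $f_Ruf_L=f^*f_L$, we have $f_Ru=f^*$. In $s\M s$ the
element $m=u^*c$ is invertible, and $\|s-m\|_\infty\le\rho$ reads
\[
 m^*m-m-m^*+(1-\rho^2)s\le0.
\]
Multiplying by $(1-\rho^2)(m^*)^{-1}$ on the left and by $m^{-1}$ on the right,
we get the same inequality for $(1-\rho^2)m^{-1}$. Thus $u=c'(1+k)$, where
$c'=(1-\rho^2)^{-1}c\in\A$ and $k=(1-\rho^2)m^{-1}-s$ has norm at most $\rho$.

Let $x\in\Pol$, $a=P_+x$ and $z=af_Rc'\in H^2$. Then $z(1+k)=af^*$. Since
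$(x-a)f^*\in(H^2_0)^*$, it follows that
\[
 z+P_+(zk)=P_+(xf^*).
\]
The map $y\mapsto P_+(yk)$ has norm at most $\rho$ on $L^2$ and at most
$\rho c_p$ on $L^p$. If $P_+(xf^*)\in L^p$, the Neumann series for $z$
therefore converges in both spaces, and
\[
 \|ag^{1/2}\|_p=\|af^*\|_p\le(1+\rho)\|z\|_p
 \le\frac{1+\rho}{1-\rho c_p}\,\|P_+(xf^*)\|_p.
\]
For $x=1$ this gives the first assertion, because $P_+(f^*)=\Phi(f)^*$ and
$|\Phi(f)|^2\le\Phi(g)$. In particular $f\in L^p$. The second assertion then
follows from $\|P_+(xf^*)\|_p\le c_p\|xg^{1/2}\|_p$.
\end{proof}

\begin{remark}
By interpolation $c_p\to1$ as $p\to2$, so every Helson-Szeg\"o weight satisfies
$\rho<1/c_p$ for $p$ near $2$. A recent preprint of Long \cite{Lo} shows that
$c_p\le1/\sin(\pi/p)$. With that bound it suffices that $\rho<\sin(\pi/p)$, and
this threshold is best possible for $p\ne2$. Indeed, the scalar weight
$g=|\tan(t/2)|^\alpha$ with $\alpha=2/\max(p,p')$ has $\rho=\sin(\pi/p)$
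\cite[\S2]{KL}, whereas $g^{p/2}\notin A_p$.
\end{remark}

\section{Invertibility of Toeplitz operators on $H^p$}

For $a\in\M$ and $1<p<\infty$, the Toeplitz operator $T_a$ acts on $H^p$ by
$T_ax=P_+(ax)$. We prove a subdiagonal version of the invertibility criteria of
Simonenko \cite{Si} and Rochberg \cite{Ro}. Symbols act on the left and our
weights on the right, so we first check that the side does not matter.

\begin{lemma}\label{side}
Let $0\ne h\in L^p$. Then $N_p(|h|^p)<\infty$ if and only if there is a
constant $C$ such that
\begin{equation}\label{left}
 \|hx\|_p\le C\|h(x+y)\|_p,\qquad x\in\A,\ y\in\A_0^*.
\end{equation}
\end{lemma}

\begin{proof}
On taking adjoints, \eqref{left} says that $N_p(|h|^p)$ is finite when computed
for the subdiagonal algebra $\A^*$. The algebras $\A$ and $\A^*$ have the same
Helson-Szeg\"o weights, as one sees by replacing $k$ with $k^*$. Now apply
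Theorem~\ref{main} if $p=2$, and Theorem~\ref{Lp} otherwise.
\end{proof}

In the proof of necessity below, the determinant argument is the one used for
$p=2$ in \cite[\S4]{LX}.

\begin{theorem}
Let $\A$ be finite, $1<p<\infty$ and $a\in\M$. Then $T_a$ is invertible on
$H^p$ if and only if
\begin{itemize}
\item $a$ is invertible in $\M$, and
\item $a=f^*h^{-1}$ for strongly outer $f,h\in H^p$ such that $w=|h|^p$
satisfies the condition of Theorem~\ref{Lp} (for $p=2$, such that $w$ is a
Helson-Szeg\"o weight).
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{side}, the condition on $w$ is equivalent to \eqref{left}.

Assume the two conditions. For $x\in\A$ and $y\in\A_0^*$,
\[
 \|hx\|_p\le C\|a^{-1}\|_\infty\|ahx+f^*y\|_p.
\]
As $f$ is strongly outer, $f^*\A_0^*$ is dense in $(H^p_0)^*$. Letting $f^*y$
tend to $P_+(ahx)-ahx$, we get
$\|hx\|_p\le C\|a^{-1}\|_\infty\|T_a(hx)\|_p$. Since $h\A$ is dense in $H^p$,
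the operator $T_a$ is bounded below. Its range contains
$P_+(f^*\A)=P_+(f^*\Pol)$, and $f^*\Pol$ is dense in $L^p$ because $f$ is
injective. So $T_a$ is invertible.

Conversely let $T_a$ be invertible. Then $\|z\|_p\le C\|az\|_p$ for $z\in\A$,
with $C=c_p\|T_a^{-1}\|$. If $y\in\M$ is positive and invertible, write
$y^2=zz^*$ by (F1) to get $\|y\|_p\le C\|ay\|_p$. By continuity this holds for
all $y\ge0$, in particular for the spectral projections of $|a|$. Hence
$|a|\ge1/C$, and $a$ is invertible since $\M$ is finite.

By (F2) the adjoint of $T_a$ may be identified with $T_{a^*}$ on $H^{p'}$,
which is therefore invertible. Choose $h\in H^p$ and $h_1\in H^{p'}$ with
$T_ah=T_{a^*}h_1=1$. Then $f=(ah)^*\in H^p$ and $f_1=(a^*h_1)^*\in H^{p'}$
satisfy $\Phi(f)=\Phi(f_1)=1$. Jensen's inequality gives
$\Delta(f),\Delta(f_1)\ge1$, and so $\Delta(h),\Delta(h_1)>0$. The element
\[
 d=h_1^*ah=f_1h=(fh_1)^*
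\]
lies in $H^1\cap(H^1)^*=L^1(\D)$. Applying $\Phi$ gives
$d=\Phi(h)=\Phi(h_1)^*$. By Jensen's inequality again,
\[
 \Delta(h)\ge\Delta(d)=\Delta(f_1)\Delta(h)\ge\Delta(h),\qquad
 \Delta(h_1)\ge\Delta(d)=\Delta(f)\Delta(h_1).
\]
Thus $\Delta(h)=\Delta(\Phi(h))>0$ and $\Delta(f)=1=\Delta(\Phi(f))$. By (F4),
$h$ and $f$ are strongly outer, and $a=f^*h^{-1}$. Finally, for $x\in\A$ and
$y\in\A_0^*$ we have $ahy=f^*y\in(H^p_0)^*$, so that
$T_a(hx)=P_+(ah(x+y))$. This gives \eqref{left} with constant
$c_p\|a\|_\infty\|T_a^{-1}\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} W. B. Arveson. Analyticity in operator algebras.
\textit{Amer. J. Math.} \textbf{89} (1967), 578--642.

\bibitem{BX} T. N. Bekjan and Q. Xu. Riesz and Szeg\"o type factorizations for
noncommutative Hardy spaces. \textit{J. Operator Theory} \textbf{62} (2009),
215--231.

\bibitem{BU} M. B. Bekker and A. P. Ugol'nikov. The Helson-Szeg\"o theorem for
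operator-valued weight. \textit{Methods Funct. Anal. Topology} \textbf{10}
(2004), no.~3, 11--16.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne. Applications of the
Fuglede-Kadison determinant: Szeg\"o's theorem and outers for noncommutative
$H^p$. \textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 6131--6147.

\bibitem{BG} A. B\"ottcher and S. M. Grudsky. On the composition of Muckenhoupt
weights and inner functions. \textit{J. London Math. Soc.} \textbf{58} (1998),
172--184.

\bibitem{Bo} M. Bownik. Inverse volume inequalities for matrix weights.
\textit{Indiana Univ. Math. J.} \textbf{50} (2001), 383--410.

\bibitem{BD} R. Bruzual and M. Dom\'inguez. Operator-valued extension of the
theorem of Helson and Szeg\"o. \textit{Oper. Theory Adv. Appl.} \textbf{149}
(2004), 139--152.

\bibitem{CS1} M. Cotlar and C. Sadosky. On the Helson-Szeg\"o theorem and a
related class of modified Toeplitz kernels. \textit{Proc. Sympos. Pure Math.}
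\textbf{35}, Part 1 (1979), 383--407.

\bibitem{CS2} M. Cotlar and C. Sadosky. On some $L^p$ versions of the
Helson-Szeg\"o theorem. In \textit{Conference on Harmonic Analysis in Honor of
Antoni Zygmund}, 306--317. Wadsworth, 1983.

\bibitem{Ex} R. Exel. Maximal subdiagonal algebras. \textit{Amer. J. Math.}
\textbf{110} (1988), 775--782.

\bibitem{GPTV} T. A. Gillespie, S. Pott, S. Treil and A. Volberg. Logarithmic
growth for weighted Hilbert transforms and vector Hankel operators.
\textit{J. Operator Theory} \textbf{52} (2004), 103--112.

\bibitem{GPP} C. Grigoriadis, M. Paparizos and G. Psaromiligkos. A direct proof
of the equivalence of the $A_2$ and the Helson-Szeg\H o conditions.
arXiv:2610.32922.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu. A reduction method for
noncommutative $L_p$-spaces and applications. \textit{Trans. Amer. Math. Soc.}
\textbf{362} (2010), 2125--2165.

\bibitem{HS} H. Helson and G. Szeg\"o. A problem in prediction theory.
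\textit{Ann. Mat. Pura Appl.} \textbf{51} (1960), 107--138.

\bibitem{HY} G. Hong and P. Yin. New matrix-weighted norm inequalities and
extrapolation. arXiv:2610.29118.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden. Weighted norm
inequalities for the conjugate function and Hilbert transform.
\textit{Trans. Amer. Math. Soc.} \textbf{176} (1973), 227--251.

\bibitem{JOS} G. Ji, T. Ohwada and K.-S. Saito. Certain structure of
subdiagonal algebras. \textit{J. Operator Theory} \textbf{39} (1998), 309--317.

\bibitem{KL} N. J. Kalton and C. Le Merdy. Solution of a problem of Peller
concerning similarity. \textit{J. Operator Theory} \textbf{47} (2002),
379--387.

\bibitem{Ka} T. Kato. Some mapping theorems for the numerical range.
\textit{Proc. Japan Acad.} \textbf{41} (1965), 652--655.

\bibitem{La} L. E. Labuschagne. A noncommutative Szeg\"o theorem for
subdiagonal subalgebras of von Neumann algebras.
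\textit{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3643--3646.

\bibitem{LX} L. E. Labuschagne and Q. Xu. A Helson-Szeg\"o theorem for
subdiagonal subalgebras with applications to Toeplitz operators.
\textit{J. Funct. Anal.} \textbf{265} (2013), 545--561.

\bibitem{Lar} D. R. Larson. Nest algebras and similarity transformations.
\textit{Ann. of Math.} \textbf{121} (1985), 409--427.

\bibitem{Lo} Z. Long. Sharp noncommutative Hilbert and Riesz inequalities:
classification and spectral corrections. arXiv:2610.10158.

\bibitem{LPX} F. Lust-Piquard and Q. Xu. The little Grothendieck theorem and
Khintchine inequalities for symmetric spaces of measurable operators.
\textit{J. Funct. Anal.} \textbf{244} (2007), 488--503.

\bibitem{MW} M. Marsalli and G. West. Noncommutative $H^p$ spaces.
\textit{J. Operator Theory} \textbf{40} (1998), 339--355.

\bibitem{NY} T. Nakazi and T. Yamamoto. A lifting theorem and uniform algebras.
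\textit{Trans. Amer. Math. Soc.} \textbf{305} (1988), 79--94.

\bibitem{NT} F. Nazarov and S. Treil. The hunt for a Bellman function:
applications to estimates for singular integral operators and to other
classical problems of harmonic analysis. \textit{St. Petersburg Math. J.}
\textbf{8} (1997), 721--824.

\bibitem{Pou} H. R. Pousson. Systems of Toeplitz operators on $H^2$. II.
\textit{Trans. Amer. Math. Soc.} \textbf{133} (1968), 527--536.

\bibitem{Pr} B. Prunaru. Toeplitz and Hankel operators associated with
subdiagonal algebras. \textit{Proc. Amer. Math. Soc.} \textbf{139} (2011),
1387--1396.

\bibitem{Ra} N. Randrianantoanina. Hilbert transform associated with finite
maximal subdiagonal algebras. \textit{J. Austral. Math. Soc. Ser. A}
\textbf{65} (1998), 388--404.

\bibitem{Ro} R. Rochberg. Toeplitz operators on weighted $H^p$ spaces.
\textit{Indiana Univ. Math. J.} \textbf{26} (1977), 291--298.

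\bibitem{RdF} J. L. Rubio de Francia. Factorization theory and $A_p$ weights.
\textit{Amer. J. Math.} \textbf{106} (1984), 533--547.

\bibitem{Sa} K.-S. Saito. A note on invariant subspaces for finite maximal
subdiagonal algebras. \textit{Proc. Amer. Math. Soc.} \textbf{77} (1979),
348--352.

\bibitem{Si} I. B. Simonenko. Some general questions in the theory of the
Riemann boundary problem. \textit{Math. USSR Izv.} \textbf{2} (1968),
1091--1099.

\bibitem{TV} S. Treil and A. Volberg. Wavelets and the angle between past and
future. \textit{J. Funct. Anal.} \textbf{143} (1997), 269--308.

\bibitem{Ue} Y. Ueda. On peak phenomena for non-commutative $H^\infty$.
\textit{Math. Ann.} \textbf{343} (2009), 421--429.

\bibitem{Vo} A. Volberg. Matrix $A_p$ weights via $S$-functions.
\textit{J. Amer. Math. Soc.} \textbf{10} (1997), 445--466.

\bibitem{Xu} Q. Xu. On the maximality of subdiagonal algebras.
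\textit{J. Operator Theory} \textbf{54} (2005), 137--146.

\end{thebibliography}
\end{document}
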